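\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{bm}
\usepackage{amsmath}

\newcommand{\Amax}{A^{\rm max}}
\newcommand{\Dmax}{D_d^{\rm max}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{A spin asymmetry without nuclear depolarization\\ in polarized deuteron DIS with spectator tagging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In polarized electron-deuteron DIS with a tagged proton, the longitudinal double-spin asymmetries equal
the neutron asymmetry times a depolarization factor that has to be computed from a nuclear model.
We construct an asymmetry for which this factor is exactly unity. It is the largest electron helicity
asymmetry over all deuteron spin states, and is given in closed form by nine structure functions that
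can be measured with one tilted polarization axis. It equals the modulus of the neutron asymmetry for any
proton-neutron wave function, and for final-state interactions (FSI) of any strength in the distorted-wave
approximation. This holds at every recoil momentum at which no deuteron spin state has zero cross section.
If the FSI fluctuate between unobserved final states, with a spin-independent distribution, the new asymmetry
is the best possible lower bound on that modulus, and its deviation is quadratic in the fluctuations.
\end{abstract}

\section{Introduction}
In deep-inelastic scattering (DIS) on the polarized deuteron with a tagged proton,
$e + d \rightarrow e' + p + X$, the proton identifies the neutron as the active nucleon and selects its
momentum. At small recoil momenta the process gives access to the free neutron through pole
extrapolation \cite{SS}. At a few 100 MeV it probes how the spin structure of the neutron changes when it is
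bound. Both uses require the effective polarization of the neutron, which depends on the D-wave, on
relativistic spin rotations, and on final-state interactions (FSI) of the proton with the DIS products.

Following Frankfurt and Strikman \cite{FS}, Cosyn and Weiss computed this depolarization factor in the
light-front (LF) impulse approximation (IA) \cite{CW1,CW2,CW3}. For the asymmetry formed with the two deuteron
states $\lambda_d=\pm1$ they found a factor equal to unity at zero transverse recoil momentum.
Elsewhere it depends on the wave function, and it changes sign near 300 MeV. Their recent work covers general
vector and tensor polarization \cite{CW4,CW5}. The dynamical calculation there is again in the IA, although
FSI are sizable above about 100 MeV. Calculations of FSI in tagged DIS on the deuteron
\cite{CKK,CS,SW} have addressed the unpolarized cross section and need a model of the rescattering.

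Here we show that the depolarization factor can be eliminated using measured cross sections alone.
We define the maximal spin asymmetry and express it through the tagged structure functions,
Eq.~(\ref{closed}). We prove that it equals the modulus of the neutron asymmetry whenever the amplitude
factorizes into a neutron current and a distorted wave function, Eq.~(\ref{main}). No expansion in the D-wave,
the recoil momentum or the rescattering strength is made. We then obtain a sharp bound for fluctuating FSI,
Eq.~(\ref{bounds}), and show that no other function of the same data does better under the same assumptions.

Some of the ingredients are known. Relations among polarization observables that do not depend on the radial
wave functions occur in the one-nucleon-exchange description of $dp$ scattering, without
rescattering \cite{KSPP}. A matrix form of spin-1 distributions was used for positivity bounds in
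Ref.~\cite{BM}. Our proof uses the dimension count by which one finds product vectors in subspaces of a
$2\times N$ quantum system \cite{KCKL}, and the invariance behind it is that of steering ellipsoids under local
filters \cite{JPJR}. To our knowledge these ideas have not been applied to the extraction of neutron structure.

\section{Maximal spin asymmetry in tagged DIS}
We work in the DIS limit, with one-photon exchange, and use the variables of Ref.~\cite{CW1}. The cross section is
$d\sigma = \cF\, dx\, dQ^2\, d\Gamma_p$, and the proton has LF momentum fraction $\alpha_p = 2p_p^+/p_d^+$ and
transverse momentum $\bm p_{pT}$. In the deuteron rest frame we take the $z$-axis opposite to $\bm q$ and the
$x$-axis along $\bm p_{pT}$. We average over the orientation of the lepton plane around the $z$-axis, but keep
the orientation of the deuteron spin relative to $\bm p_{pT}$.

A pure deuteron spin state is a complex unit 3-vector $v$, on which the spin operators act as
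$(S_k)_{ij} = -i\epsilon_{kij}$. The amplitude is linear in $v$. With $h \equiv 2\lambda_e = \pm1$ we can
therefore write
\begin{equation}
\cF(h, v) \;=\; v^\dagger (F + h\, G)\, v ,
\label{response}
\end{equation}
where $F$ and $G$ are Hermitian $3\times3$ matrices depending on $x, Q^2, y, \alpha_p$ and $|\bm p_{pT}|$.
Reflection in the $xz$-plane reverses $h$ and acts on $v$, up to a phase, as $P = \diag(1,-1,1)$.
Parity conservation gives $PFP = F$ and $PGP = -G$, or
\begin{equation}
F = \begin{pmatrix} F_{xx} & 0 & F_{xz} \\ 0 & F_{yy} & 0 \\ F_{xz}^* & 0 & F_{zz} \end{pmatrix},
\hspace{2em}
G = \begin{pmatrix} 0 & G_{xy} & 0 \\ G_{xy}^* & 0 & G_{zy}^* \\ 0 & G_{zy} & 0 \end{pmatrix} .
\label{FG}
\end{equation}
There are nine real structure functions. Three of them, $\im F_{xz}$, $\re G_{xy}$ and $\re G_{zy}$, are T-odd
and vanish in the IA.

All nine can be measured with the usual states $\lambda_d = \pm1, 0$ along one axis
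$\bm N = (\sin\vartheta\cos\varphi, \sin\vartheta\sin\varphi, \cos\vartheta)$. The density matrices of these
states are $\frac12(1 - \bm N \bm N^T \pm \bm S\cdot\bm N)$ and $\bm N\bm N^T$. Writing their cross sections as
$\cF_{\lambda_d} + h\,\Delta\cF_{\lambda_d}$ and taking traces with Eq.~(\ref{FG}), we obtain
\begin{align}
\cF_{+1} + \cF_{-1} + \cF_0 \;&=\; \tr F , \nonumber\\
\cF_0 \;&=\; F_{zz}\cos^2\vartheta + \tfrac12 (F_{xx}+F_{yy})\sin^2\vartheta \nonumber\\
&\quad + \re F_{xz}\,\sin2\vartheta\cos\varphi + \tfrac12 (F_{xx}-F_{yy})\sin^2\vartheta\cos2\varphi , \nonumber\\
\tfrac12(\cF_{+1} - \cF_{-1}) \;&=\; \im F_{xz}\,\sin\vartheta\sin\varphi , \nonumber\\
\tfrac12(\Delta\cF_{+1} - \Delta\cF_{-1}) \;&=\; -\im G_{xy}\,\cos\vartheta + \im G_{zy}\,\sin\vartheta\cos\varphi , \nonumber\\
\Delta\cF_0 \;&=\; \re G_{zy}\,\sin2\vartheta\sin\varphi + \re G_{xy}\,\sin^2\vartheta\sin2\varphi .
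\label{harmonics}
\end{align}
For an axis fixed in the laboratory, $\varphi$ is scanned by the azimuth of the proton. The harmonics in
$\varphi$ determine $F$ and $G$ for any tilt with $\sin2\vartheta\neq0$ and $\cos^2\vartheta\neq\frac13$.
The second condition is needed to separate $F_{zz}$ from $F_{xx}+F_{yy}$.

The three-state and two-state asymmetries of Ref.~\cite{CW1} correspond to $\vartheta = 0$,
\begin{equation}
A_\parallel^{(3)} = -\frac{3\im G_{xy}}{\tr F}, \hspace{2em}
A_\parallel^{(2)} = -\frac{2\im G_{xy}}{F_{xx}+F_{yy}} .
\end{equation}
The latter is the electron helicity asymmetry $v^\dagger G v/v^\dagger F v$ in the particular state
$v = (1,i,0)/\sqrt2$. We define the maximal asymmetry by letting the state vary,
\begin{equation}
\Amax \;\equiv\; \max_{v \neq 0} \frac{v^\dagger G v}{v^\dagger F v} .
\label{Amax}
\end{equation}
We assume throughout that $\det F \neq 0$, so that every deuteron spin state has a nonzero cross section.
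This condition can be checked on the data.

The maximum in Eq.~(\ref{Amax}) is the largest eigenvalue of $F^{-1/2} G F^{-1/2}$, that is, the largest root of
$\det(G - \mu F)$. Let $B$ be the $2\times2$ block of $F$ with indices $x,z$, and let $g = (G_{xy}, G_{zy})^T$.
The block form of Eq.~(\ref{FG}) gives
\begin{equation}
\det(G - \mu F) \;=\; \mu\, \det B\, \left( g^\dagger B^{-1} g - \mu^2 F_{yy} \right) .
\label{roots}
\end{equation}
The roots are $0$ and $\pm\Amax$, with
\begin{equation}
\left(\Amax\right)^2 \;=\;
\frac{F_{zz}|G_{xy}|^2 + F_{xx}|G_{zy}|^2 - 2\re\left(G_{xy}^* F_{xz} G_{zy}\right)}
{F_{yy}\left(F_{xx}F_{zz} - |F_{xz}|^2\right)} .
\label{closed}
\end{equation}
The maximizing state thus never has to be prepared. Its asymmetry follows from the cross sections in
Eq.~(\ref{harmonics}).

\section{Deuteron structure and rescattering effects}
In the distorted-wave approximation the tagged amplitude has the form
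\begin{equation}
\mathcal M_h(X, \lambda_p | v) \;=\; \sum_{\lambda_n} J_h(X,\lambda_n)\, (\Phi v)(\lambda_p,\lambda_n) .
\label{DW}
\end{equation}
Here $J_h$ is the amplitude for DIS on a neutron with LF helicity $\lambda_n$. The distorted wave function $\Phi$
is a $4\times3$ matrix from the deuteron spin space to the $pn$ spin space. It may depend on all measured kinematic
variables, but not on $h$ or on the unobserved state $X$. In the IA it is the deuteron LF wave function.
The rescattering amplitudes of Ref.~\cite{CKK}, Eq.~(13), and Ref.~\cite{CS}, Eqs.~(37)--(39), also have this form.
We leave $\Phi$ arbitrary apart from parity. It may be complex, contain relativistic components other than the
S- and D-waves, and include spin flips of the proton.

In the DIS limit the sum over final states gives
\begin{equation}
\sum_X J_h^*(X,\lambda_n')\, J_h(X,\lambda_n) = \cF_n\, (1 + 2\lambda_n h A_n)\, \delta_{\lambda_n'\lambda_n},
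\hspace{2em}
A_n = \frac{D_\parallel\, g_{1n}(\tilde x, Q^2)}{2(1+\epsilon R) F_{1n}(\tilde x, Q^2)} .
\label{neutron}
\end{equation}
As in Ref.~\cite{CW1}, $\tilde x = x/(2-\alpha_p)$, $\epsilon$ is the photon polarization parameter,
$R$ is the L/T ratio, and $D_\parallel = 2y(1-y/2)/(1-y+y^2/2)$. The factor $\cF_n > 0$ contains the unpolarized neutron
cross section and the flux factors. Let $\Pi_\pm$ project the $pn$ spin space on $\lambda_n = \pm\frac12$.
Equations~(\ref{DW}) and (\ref{neutron}) give
\begin{equation}
F = \cF_n\, \Phi^\dagger\Phi , \hspace{2em} G = \cF_n A_n\, \Phi^\dagger (\Pi_+ - \Pi_-)\, \Phi .
\label{factorized}
\end{equation}
Our main result is that, for every $\Phi$ with $\det F\neq0$,
\begin{equation}
\Amax(x, Q^2; \alpha_p, |\bm p_{pT}|) \;=\; |A_n(\tilde x, Q^2)| .
\label{main}
\end{equation}
In other words, the depolarization factor $\Dmax$ defined by $\Amax = \Dmax |A_n|$ is identically unity.

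To prove this, we write the asymmetry in the state $v$ as
\begin{equation}
\frac{v^\dagger G v}{v^\dagger F v} \;=\;
A_n\, \frac{|\Pi_+\Phi v|^2 - |\Pi_-\Phi v|^2}{|\Pi_+\Phi v|^2 + |\Pi_-\Phi v|^2} .
\label{ratio}
\end{equation}
Its modulus is at most $|A_n|$. The condition $\Pi_-\Phi v = 0$ consists of two homogeneous linear equations, one
for each proton helicity, in the three components of $v$. It therefore has a solution $v \neq 0$. Since
$\det F\neq0$ we have $\Phi v\neq0$, and the ratio (\ref{ratio}) equals $A_n$. In the same way a solution of
$\Pi_+\Phi v=0$ gives $-A_n$. The maximum is thus $|A_n|$, which proves Eq.~(\ref{main}).

At each such recoil momentum there is, accordingly, a deuteron spin state in which the neutron is fully polarized.
The D-wave, the Melosh rotations and the FSI change which state this is, and Eq.~(\ref{closed}) finds its
asymmetry from the data.

For comparison with Ref.~\cite{CW1} we evaluate $F$ and $G$ in the IA. Let $\bm k$ be the center-of-mass
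momentum, with $\alpha_p = 1 + k^z/E$, $k_T = |\bm p_{pT}|$ and $E = \sqrt{m^2 + |\bm k|^2}$, and let $U, W$ be the
radial wave functions. Then $\Phi = \mathcal R\, T K$, where $T$ is the isometric embedding of spin 1 as the $pn$
triplet, $\mathcal R$ is the product of the two Melosh rotations, and
\begin{equation}
K = a\,(1 - \hat{\bm k}\hat{\bm k}^T) + b\,\hat{\bm k}\hat{\bm k}^T, \hspace{2em}
a = U - \frac{W}{\sqrt2}, \hspace{2em} b = U + \sqrt2\, W .
\end{equation}
The LF helicity of the neutron is its canonical spin along the unit vector
\begin{equation}
\bm n = \frac{(-2\kappa k_T,\; 0,\; \kappa^2 - k_T^2)}{\kappa^2 + k_T^2}, \hspace{2em} \kappa = E + m - k^z ,
\end{equation}
and $T^\dagger\bm\sigma_n T = \bm S$. Hence
\begin{equation}
F = \cF_n K^2, \hspace{2em}
G = \cF_n A_n\, K (\bm S\cdot\bm n) K
= \cF_n A_n\, a\, \bm S\cdot\left[ b\,\bm n + (a-b)\,\hat{\bm k}\,(\hat{\bm k}\cdot\bm n) \right] .
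\label{IA}
\end{equation}
Using $\kappa^2 + k_T^2 = 2(E+m)(E-k^z)$ and $\bm k\cdot\bm n = k^z - k_T^2/(E-k^z)$, we find
\begin{align}
\tfrac12(F_{xx}+F_{yy}) &= \cF_n\left[ U^2 + W^2 - \left(1 - \frac{3k_T^2}{2|\bm k|^2}\right)
\left(2U + \frac{W}{\sqrt2}\right)\frac{W}{\sqrt2} \right], \nonumber\\
-\im G_{xy} &= \cF_n A_n \left(U - \frac{W}{\sqrt2}\right)\left(U R_U - \frac{W R_W}{\sqrt2}\right),
\end{align}
with
\begin{equation}
R_U = 1 - \frac{k_T^2}{(E+m)(E-k^z)}, \hspace{2em}
R_W = 1 - \frac{(E+2m)\,k_T^2}{(E-k^z)\,|\bm k|^2} .
\end{equation}
Since $(E-k^z)(E+k^z) = m^2 + k_T^2$, the ratio reproduces the factor
$D_d^{(2)} = A_\parallel^{(2)}/A_n$ of Ref.~\cite{CW1}. We note the following:
\begin{enumerate}
\item At $\bm p_{pT}=0$, axial symmetry gives $F_{xx}=F_{yy}$ and $F_{xz}=G_{zy}=\re G_{xy}=0$, so that
$\Amax = |A_\parallel^{(2)}|$. Equation~(\ref{main}) extends the unit factor of Ref.~\cite{CW1}
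from this line to general recoil momenta, and from the IA to distorted waves.

\item In the IA the state with $\Pi_-\Phi v=0$ is $K^{-1}$ applied to the state with spin $+1$ along $\bm n$.
It is generally not a $\pm1$ state along any axis, so that rotating the axis of the two-state asymmetry would not suffice.

\item With FSI the matrix $\Phi$ is complex. The T-odd structure functions in Eq.~(\ref{closed}) measure the
phases that are needed to undo the distortion.

\item In the IA $\det F = \cF_n^3 a^4 b^2$, so only the nodes of $a$ and $b$ are excluded. At the node of $a$,
near $|\bm k| = 300$ MeV, Eq.~(\ref{IA}) gives $G=0$. No choice of deuteron polarization is sensitive to $A_n$ there.
\end{enumerate}

\section{Fluctuating final-state interactions}
The distortion may depend on an unobserved property $\xi$ of the DIS final state. Examples are its effective
cross section with the proton, or the momenta of the slow hadrons in the picture of Ref.~\cite{SW}.
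We then have a matrix $\Phi_\xi$ for each $\xi$. We assume that the distribution of $\xi$ is independent of the
electron and neutron spins, in the sense that the sum in Eq.~(\ref{neutron}), restricted to given $\xi$,
is the full sum times the probability of $\xi$. Equation~(\ref{factorized}) is replaced by
\begin{equation}
F = \cF_n \langle \Phi_\xi^\dagger\Phi_\xi\rangle, \hspace{2em}
G = \cF_n A_n \langle \Phi_\xi^\dagger(\Pi_+-\Pi_-)\Phi_\xi\rangle ,
\label{mixed}
\end{equation}
where the brackets denote the average over $\xi$.

To quantify the fluctuations, we choose any decomposition
\begin{equation}
\Phi_\xi = Z_\xi\,\Phi_0 + \Delta_\xi , \hspace{2em}
\delta^2 \equiv \max_{v\neq0} \frac{\langle|\Delta_\xi v|^2\rangle}{\langle|\Phi_\xi v|^2\rangle} ,
\label{decomposition}
\end{equation}
in which $\Phi_0$ is independent of $\xi$ and the $4\times4$ matrices $Z_\xi$ commute with $\Pi_\pm$.
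The depolarization factor then satisfies
\begin{equation}
\max\left\{\, |D_d^{(2)}|, \; 1 - 2\delta^2 \,\right\} \;\leq\; \Dmax \;\leq\; 1 .
\label{bounds}
\end{equation}

For the proof let $A_n \neq 0$; otherwise all the asymmetries vanish. By Eq.~(\ref{roots}) the largest and smallest
values of $v^\dagger Gv/v^\dagger Fv$ are opposite. For either sign of $A_n$, Eq.~(\ref{mixed}) therefore gives
\begin{equation}
\Dmax \;=\; 1 - 2\min_{v\neq0}\frac{\langle|\Pi_-\Phi_\xi v|^2\rangle}{\langle|\Phi_\xi v|^2\rangle} .
\label{deficit}
\end{equation}
This shows that $\Dmax\leq1$. Since $A_\parallel^{(2)}$ is one of the values of the ratio, it lies between
$-\Amax$ and $\Amax$, which shows that $\Dmax\geq|D_d^{(2)}|$. Finally, the dimension count provides a
$v\neq0$ with $\Pi_-\Phi_0v=0$. For this state
\begin{equation}
\Pi_-\Phi_\xi v \;=\; Z_\xi\,\Pi_-\Phi_0 v + \Pi_-\Delta_\xi v \;=\; \Pi_-\Delta_\xi v ,
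\end{equation}
so that the minimum in Eq.~(\ref{deficit}) is at most $\delta^2$. This completes the proof. Different choices in
Eq.~(\ref{decomposition}) have the following consequences:
\begin{enumerate}
\item With $\Phi_0=\langle\Phi_\xi\rangle$ and $Z_\xi=1$, only the variance of the amplitude enters the
numerator of $\delta^2$. The mean distortion, however large, causes no depolarization by itself. In an expansion around
an IA amplitude of rank 3, $\Dmax$ has no term linear in the rescattering amplitude.

\item Fluctuations of the overall strength and phase, and fluctuating operations on the spin of the final proton,
can be absorbed in $Z_\xi$. They leave Eq.~(\ref{main}) exact.

\item For spin-independent rescattering in the nonrelativistic limit, $\Phi_\xi = T(s_\xi + Q_\xi)$. The number
$s_\xi$ is the distorted S-wave and the matrix $Q_\xi$ the distorted D-wave, with means $\bar s \neq 0$ and $\bar Q$.
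Taking $\Phi_0 = \langle\Phi_\xi\rangle$ and $Z_\xi=s_\xi/\bar s$ gives
\begin{equation}
\Delta_\xi = T\left[ (Q_\xi - \bar Q) - (s_\xi - \bar s)\,\bar Q/\bar s \right] .
\end{equation}
The deviation $1-\Dmax$ is thus of second order in the fluctuations and, at the same time, of second order in the D-wave.
\end{enumerate}

A solvable example illustrates the size of the effects. We take $\alpha_p=1$, neglect the Melosh rotations, and let
the FSI shift the S-wave as $U\rightarrow U+c$, where $c$ is complex with mean $\bar c$ and variance $w^2$.
Then $K=\diag(b+c,\,a+c,\,a+c)$ and $\Amax = |G_{xy}|/\sqrt{F_{xx}F_{yy}}$.
With $\bar a=a+\bar c$ and $\bar b=b+\bar c$ we have $G_{xy} = -i\cF_nA_n(\bar b^*\bar a+w^2)$, and
\begin{equation}
D_d^{(2)} = \frac{2\left[\re(\bar b^*\bar a) + w^2\right]}{|\bar a|^2+|\bar b|^2+2w^2}, \hspace{2em}
\left(\Dmax\right)^2 = 1 - \frac{9\,W^2w^2}{2\,(|\bar a|^2+w^2)(|\bar b|^2+w^2)} .
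\end{equation}
For $W/U=\sqrt2/3$, so that $a=2U/3$ and $b=5U/3$, these expressions give:
\begin{center}
\begin{tabular}{lcccc}
\hline
S-wave shift & $D_d^{(2)}$ & error of $|A_n|$ & $\Dmax$ & error of $|A_n|$ \\
\hline
$c=0$ & $20/29$ & $0$ & $1$ & $0$ \\
$c=-U/3$ & $8/17$ & $-32\%$ & $1$ & $0$ \\
$c=0$ or $-U/3$, equally likely & $14/23$ & $-12\%$ & $14/\sqrt{205}$ & $-2.2\%$ \\
\hline
\end{tabular}
\end{center}
The third column is the error made by correcting $A_\parallel^{(2)}$ with the exact IA factor $20/29$.
The last column is the error made by using $\Amax$ with no correction. The values of $c$ are illustrative and
are not predictions.

\section{Neutron spin structure extraction}
The extraction proceeds in bins of $\tilde x$, $Q^2$ and recoil momentum. One determines the harmonics in
Eq.~(\ref{harmonics}), evaluates Eq.~(\ref{closed}), and obtains $|g_{1n}|/F_{1n}$ from Eqs.~(\ref{neutron}) and
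(\ref{main}). The sign is taken from $A_\parallel^{(2)}$ at small recoil momentum, where the S-wave dominates.

Without information on $\Phi$ this procedure cannot be improved. To see this, take any data of the form
(\ref{FG}) with $F>0$. The vector $g' = F_{yy}^{-1/2}B^{-1/2}g$ has length $\Amax$. Choose a unitary matrix $O$, acting
on the $x,z$ components only, with $Og'=(-i\Amax,0)^T$. The matrix $C=OF^{1/2}$ commutes with $P$, and
\begin{equation}
F = C^\dagger C, \hspace{2em} G = \Amax\, C^\dagger S_z C .
\label{normal}
\end{equation}
Now consider the parity-conserving amplitudes $\Phi_1=TC/\sqrt{\cF_n}$ and $\Phi_2=TPC/\sqrt{\cF_n}$, with
probabilities $1-\eta$ and $\eta$. Because $T^\dagger(\Pi_+-\Pi_-)T=S_z$ and $PS_zP=-S_z$,
Eq.~(\ref{mixed}) reproduces the data (\ref{normal}) whenever
\begin{equation}
(1-2\eta)\,A_n = \Amax .
\end{equation}
Three conclusions follow:
\begin{enumerate}
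\item With $\eta=0$, any data are reproduced by a single $\Phi$ and $A_n=\Amax$. Equation~(\ref{closed}) is
therefore the only function of the data that returns $|A_n|$ for all $\Phi$. It depends on all nine structure
functions, so longitudinal polarization alone is insufficient at $\bm p_{pT}\neq0$.

\item With $0\leq\eta\leq1$, every $A_n$ with $|A_n|\geq\Amax$ reproduces the data. For fluctuating FSI the lower bound
$\Amax$ is thus optimal. An upper bound requires an estimate of $\delta^2$, and the sign requires outside input.

\item For $\eta\leq\frac12$, the choice $\Phi_0=\Phi_1$, $Z_1=1$, $Z_2=0$ gives $\delta^2=\eta$ and
$\Dmax=1-2\delta^2$. The constant in Eq.~(\ref{bounds}) is sharp.
\end{enumerate}

The result rests on factorization. It does not remove non-nucleonic contributions, power corrections, or the
variation of the neutron current within the rescattering integral. Nor does it remove FSI whose strength
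depends on the relative helicity of the electron and the neutron; the spin dependence of the slow hadron
distributions, which would cause this, was left open in Ref.~\cite{SW}. The last limitation is common to all
methods that use one recoil momentum and no FSI model. If the amplitude (\ref{DW}) is multiplied by $r_\pm$ for
$2\lambda_nh=\pm1$, then Eq.~(\ref{factorized}) still holds, with a rescaled $\Phi$ and with $A_n$ replaced by
\begin{equation}
\frac{|r_+|^2(1+A_n) - |r_-|^2(1-A_n)}{|r_+|^2(1+A_n) + |r_-|^2(1-A_n)} .
\end{equation}
The data then cannot be distinguished from those of a neutron with modified spin structure.
For the free neutron, effects of this kind still have to be removed by pole extrapolation \cite{SS,CW2}.

Compared with the two-state asymmetry, the measurement needs a tilted spin axis, calibrated tensor polarization,
and azimuthal coverage for the proton. For $\Amax\neq0$, small errors $dF$ and $dG$ propagate as
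$d\Amax = v^\dagger(dG-\Amax dF)v/v^\dagger Fv$, with $v$ the maximizing state. The precision therefore deteriorates
where this state has a small cross section, as it does near the node of $a$ in the IA. Since $\Amax$ is a norm,
statistical noise also biases it upward when $|A_n|$ is comparable to its error. We have not studied the luminosity required.

\section{Applications and extensions}
The main application is at recoil momenta of a few 100 MeV, where the D-wave and FSI are both large.
The proof of Eq.~(\ref{main}) is unchanged if $\cF_n$ and $A_n$ depend on the recoil momentum, and $\Amax$ then
measures the asymmetry of the bound neutron. Conversely, a variation of $\Amax$ with the recoil momentum at fixed
$\tilde x$, $Q^2$ and $y$ cannot be explained by any wave function or any distortion of the form (\ref{DW}).
It would show either a modification of the neutron or a reaction mechanism beyond that form.

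The argument also applies to semi-inclusive and exclusive processes on the neutron, provided that they factorize
with the same $\Phi$. If the neutron response is $m_0+\bm m\cdot\bm\sigma_n$, the deuteron response is
$M=\Phi^\dagger(m_0+\bm m\cdot\bm\sigma_n)\Phi$. Taking the projectors $\Pi_\pm$ along $\bm m$ shows that the extreme
values of $v^\dagger Mv/v^\dagger Fv$ are $(m_0\pm|\bm m|)/\cF_n$, again independently of $\Phi$.

For a nucleus of spin $j$ and a tagged remnant of spin $j'$, full polarization of the active nucleon imposes
$2j'+1$ conditions on $2j+1$ amplitudes. Equation~(\ref{main}) therefore holds whenever $j>j'$ and $\det F \neq 0$.
The deuteron with a tagged nucleon meets the spin condition, while $^3$He with a tagged deuteron does not.

\end{document}
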